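\documentclass[cleveref,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb,bm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\|#1\|_\infty}
\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}
\newcommand{\bb}{\bm{b}}\newcommand{\bc}{\bm{c}}\newcommand{\be}{\bm{e}}
\newcommand{\br}{\bm{r}}\newcommand{\bs}{\bm{s}}\newcommand{\bt}{\bm{t}}
\newcommand{\bu}{\bm{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\QBF}{\mathrm{QBF}}
\newcommand{\SAT}{\mathrm{3SAT}}
\newcommand{\QE}{\mathrm{QE}}
\newcommand{\cP}{\mathsf{P}}\newcommand{\cNP}{\mathsf{NP}}
\newcommand{\cEXP}{\mathsf{EXP}}

\title{The last exponential in quantifier elimination for Presburger arithmetic}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic}
\keywords{Presburger arithmetic, quantifier elimination, circuit complexity}
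\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
One block of quantifiers can be eliminated from a Presburger formula in
exponential time. For any larger fixed number of blocks the best procedures are
doubly exponential, and for the full theory they are triply exponential. With
constants in binary, the known lower bounds on the size of the output are one
exponential smaller in both cases. We show that the missing exponential is the
cost of Boolean satisfiability. Our main result is that eliminating $k$ blocks
of integer quantifiers is equivalent, by substitutions in both directions, to
eliminating $k-1$ blocks of Boolean quantifiers over exponentially many
variables. Hence two blocks can be eliminated with an exponential blowup if and
only if 3SAT has formulas of quasi-polynomial size. If subformulas may be shared,
then $\exists\forall^*$ formulas with one free variable admit elimination in time
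$2^{O(n)}$ if and only if $\cP=\cNP$. For the full theory, we prove an
unconditional triply exponential lower bound for all outputs of Boolean depth up
to $2^{\varepsilon n}$; the classical procedures produce depth $O(n)$. The same
bound for unrestricted depth follows from exponential hardness of 3SAT, and it
would imply that $\cNP$ has no polynomial-size formulas. We also classify the
quantifier prefixes by the cost of elimination, and determine the complexity of
monadic decomposability, well-quasi-ordering and Ramsey quantifiers at every
alternation level.
\end{abstract}

\section{Introduction}

Quantifier elimination is the oldest method for reasoning about the integers with
addition and order. Presburger~\cite{Pre29} used it in 1929 to decide their
first-order theory: once congruences are admitted as atoms, every formula has a
quantifier-free equivalent. The size of this equivalent has been studied since
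the 1970s. Cooper's procedure~\cite{Coo72} yields triply exponential
size~\cite{Opp78}, and doubly exponential size suffices when the number of
quantifier blocks is fixed~\cite{RL78,Wei90}. Recently, Haase, Krishna, Madnani,
Mishra, and Zetzsche~\cite{HKMMZ24} showed that one block costs only a single
exponential, and that this is optimal (see~\cite{CMS24} for a related procedure).
This raises the question of whether an exponential can also be saved for two
blocks, or for the full theory.

The known lower bounds do not answer it. Hardness results for
sentences~\cite{FR74,Ber80,Gra89,Haa14} say nothing about the size of the output,
since a sentence is equivalent to true or to false. Weispfenning's triply
exponential bound~\cite{Wei97} assumes unary constants. It rests on a single large
number and loses an exponential when that number is written in binary. For a fixed
number of blocks, arguments based on large numbers~\cite{Fur82} or large
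periods~\cite[Sec.~6]{HKMMZ24} give only singly exponential bounds. Thus, with
binary constants, a gap of one exponential has remained everywhere beyond the
first block.

We show that this gap is the gap in our knowledge about Boolean satisfiability.
Every formula with $k\ge2$ blocks is obtained by substituting Presburger atoms
into the function that evaluates quantified Boolean formulas with $k-1$ blocks and
exponentially many variables. Conversely, there are short formulas with $k$ blocks
all of whose quantifier-free equivalents compute that function, after a
substitution for their atoms. For the full theory, the same holds with doubly
exponentially many variables. Upper and lower bounds from Boolean complexity
therefore carry over to quantifier elimination, and back. In particular,
H{\aa}stad's theorem on parity shows that Cooper's triple exponential is optimal
for outputs of up to exponential depth, however constants are encoded. We do not
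prove an unconditional bound for unrestricted depth. Our results show that such a
bound would be a superpolynomial formula lower bound for $\cNP$.

The upper bound rests on the fact that the number of \emph{distinct} atoms needed
in the output is a full exponential smaller than the number that the classical
procedures generate. It suffices to use congruences with small moduli, and
inequalities with small coefficients that all share one large constant. For the
lower bound, we store a Boolean formula in the residues of one integer, in such a
way that a single quantifier block can read it while every atom sees only a
conjunction of its bits.

\subparagraph{Related work}
Closest to our upper bound is Weispfenning's elimination up to bounded integer
quantifiers~\cite{Wei90,Wei97}, which also saves an exponential. There, the
bounded variables occur in the same atoms as the free ones, so the result is not a
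Boolean function of few atoms. Bounds on witnesses and on the coefficients that
arise during elimination go back to~\cite{Opp78,RL78,FR79}. We derive the versions
we need from the affine solutions of~\cite{HKMMZ24}, and we use the main result of
that paper for the innermost block. Encodings by residues underlie the hardness
proofs of Fischer and Rabin~\cite{FR74}, Gr\"adel~\cite{Gra89}, and
Haase~\cite{Haa14}, who showed that sentences with $k+1$ blocks are complete for
level $k$ of the weak exponential hierarchy. Other problems of additive arithmetic
have been tied to Boolean complexity by Fournier and Koiran~\cite{FK00}, for
computation over the reals, and by Akshay et al.~\cite{ABCZ25}, for functional
synthesis.

\section{Preliminaries}

Logarithms are to base $2$. We write $\Lambda(a)$ for the least common multiple of
$1,\ldots,a$. This number has $O(a\log a)$ bits, and comparing prime powers shows
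that
\begin{equation}\label{lcm}
\Lambda(a)\,\Lambda(b)\ \text{ divides }\ \Lambda(ab).
\end{equation}
We will use that the absolute value of a determinant is at most the product of the
$1$-norms of its rows. A function is \emph{quasi-polynomial} if it is bounded by
$2^{(\log v)^{O(1)}}$.

\subparagraph{Presburger arithmetic}
Variables range over $\Z$. An \emph{atom} is an inequality $\bc^\top\bx\le c_0$ or
a congruence $\bc^\top\bx\equiv c_0\pmod q$ with integer constants and $q\ge1$.
Formulas are built from atoms using $\wedge,\vee,\neg,\exists,\forall$. The
\emph{size} of a formula is its number of symbols, where constants are written in
binary and a variable is one symbol.\footnote{Writing variable names in binary
changes sizes by a logarithmic factor. This matters only for statements with a
linear exponent. It does not affect our triply exponential lower bound, whose
formulas can be written with a fixed supply of variables.} A \emph{$\Sigma_k$
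formula} has the form
$\exists\bx_1\forall\bx_2\cdots Q_k\bx_k\colon\psi(\bx_1,\ldots,\bx_k,\by)$, where
the quantifiers alternate and $\psi$ is quantifier-free. The class
$\Sigma_k^{\cEXP}$ consists of the problems decided in exponential time by
alternating machines with $k$ phases, the first one existential, and
$\Pi_k^{\cEXP}$ consists of their complements. For $k\ge1$, truth of
$\Sigma_{k+1}$ sentences is $\Sigma_k^{\cEXP}$-complete~\cite[Thm.~1]{Haa14}.

\subparagraph{Circuits}
Boolean formulas and circuits use $\neg$ and unbounded fan-in $\wedge$ and $\vee$.
The \emph{depth} is the largest number of $\wedge$- and $\vee$-gates on a path. A
\emph{quantifier-free circuit} is a Boolean circuit whose inputs are atoms. In
other words, it is a quantifier-free formula in which subformulas may be shared.
Its size is the number of gates and wires plus the sizes of the atoms.

\subparagraph{Quantified Boolean formulas}
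Let $j,v\ge1$ and consider $j$ blocks $\bz_i=(z_{i,1},\ldots,z_{i,v})$ of Boolean
variables. A \emph{pattern} is a conjunction of three conditions of the form
$z_{i,t}=\sigma$ with $\sigma\in\{0,1\}$. Repetitions are allowed, so there are
$(2jv)^3$ patterns. A bit vector $\bb=(b_\tau)_\tau$ \emph{selects} the patterns
$\tau$ with $b_\tau=1$, and $G_{\bb}$ denotes their disjunction. We define the
Boolean function
\[
\QBF_{j,v}(\bb)=
\begin{cases}
\exists\bz_1\forall\bz_2\cdots\exists\bz_j\colon\neg G_{\bb}&\text{if $j$ is odd,}\\
\exists\bz_1\forall\bz_2\cdots\forall\bz_j\colon G_{\bb}&\text{if $j$ is even.}
\end{cases}
\]
Thus $\QBF_{1,v}$ is $\SAT$ on $v$ variables. We write $F(j,v)$ for the least
number of leaves of a Boolean formula for $\QBF_{j,v}$. The following is Tseitin's
transformation.

\begin{lemma}\label{tseitin}
Given a Boolean circuit $C(\bm\xi,\bz_1,\ldots,\bz_j)$ of size $s$, we can compute
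in polynomial time a vector $\bb$ of constants and literals over $\bm\xi$ such
that $\exists\bz_1\forall\bz_2\cdots Q_j\bz_j\colon C$ is equivalent to
$\QBF_{j,v}(\bb)$, where $v=O(s)$.
\end{lemma}
\begin{proof}
Reduce the fan-in to two. Add to the last block a variable for each gate and a
copy of each $\xi_i$. Select all patterns saying that a gate is inconsistent with
its inputs. Select the pattern ``the copy of $\xi_i$ equals $\sigma$'' exactly
when $\xi_i\ne\sigma$. Only the correct evaluation of $C$ avoids all these
patterns. Finally, select ``the output is $0$'' if $j$ is odd, and ``the output is
$1$'' if $j$ is even.
\end{proof}

\section{Main results}

Our main result consists of two theorems, which translate between integer and
Boolean quantifiers. We state them first and then discuss their consequences.

\begin{theorem}\label{upper}
Given $k\ge2$ and a $\Sigma_k$ formula $\varphi(\by)$ of size $n$, we can compute
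a number $v$ and a vector $\bb(\by)$ of Boolean constants, atoms, and negated
atoms such that
\[ \varphi(\by)\iff\QBF_{k-1,v}(\bb(\by)). \]
The running time, and hence $v$, is bounded both by $2^{n^{O(k)}}$ and by
$2^{2^{O(n)}}$.
\end{theorem}

The exponential elimination of one block~\cite[Cor.~3.2]{HKMMZ24} can be read as
the case $k=1$, in which no Boolean quantifier is left. The second theorem says
that for $k\ge2$, the Boolean quantifiers that are left can be arbitrarily hard to
eliminate.

\begin{theorem}\label{lower}
For all $j\ge1$ and $v\ge4$, there are
\begin{enumerate}[(i)]
\item a $\Sigma_{j+1}$ formula $\Phi_{j,v}(x)$ of size $O(j+\log v)$ whose first
$j$ blocks have one variable each, and
\item a formula $\Phi'_{j,v}(x)$ of size $O(j+\log\log v)$
\end{enumerate}
with the following property. In any quantifier-free formula or circuit $\psi(x)$
equivalent to one of them, each atom $\alpha$ can be replaced by a constant or by
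a conjunction of at most $|\alpha|$ literals so that the result computes
$\QBF_{j,v}$. The two formulas are computable in time polynomial in $j$ and $v$,
and the replacement in time polynomial in $j$, $v$, and $|\psi|$.
\end{theorem}

We prove these theorems in \cref{sec-upper,sec-lower}. Let $\QE(n)$ be the least
number such that every formula of size at most $n$ has an equivalent
quantifier-free formula of at most that size. Define $\QE_k(n)$ in the same way
for $\Sigma_k$ formulas.

\begin{corollary}\label{sizes}
For every fixed $k\ge2$,
\begin{align*}
F\bigl(k-1,\,2^{\Omega(n)}\bigr)\ &\le\ \QE_k(n)\ \le\
  2^{n^{O(1)}}\cdot F\bigl(k-1,\,2^{n^{O(1)}}\bigr),\\
F\bigl(\Omega(n),\,2^{2^{\Omega(n)}}\bigr)\ &\le\ \QE(n)\ \le\
  2^{2^{O(n)}}\cdot F\bigl(n,\,2^{2^{O(n)}}\bigr).
\end{align*}
\end{corollary}
The lower bounds are immediate from \cref{lower}. For the upper bounds, substitute
$\bb(\by)$ into an optimal Boolean formula. In the second line, we first write the
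input as a $\Sigma_{n+1}$ formula of size $O(n)$, adding dummy quantifiers as
needed.

\subparagraph{P versus NP}
We consider three \emph{measures} of cost: formula size, circuit size, and time.
For quantifier elimination, these are the size of a smallest equivalent
quantifier-free formula, the size of a smallest equivalent quantifier-free
circuit, and the time needed to compute some equivalent quantifier-free circuit.
For $\SAT$ they have their usual meaning. By \cref{tseitin}, polynomial cost of
$\SAT$ in the three measures means $\cNP\subseteq\mathsf{NC}^1/\mathsf{poly}$,
$\cNP\subseteq\cP/\mathsf{poly}$, and $\cP=\cNP$, respectively.

\begin{corollary}\label{equivalences}
The following hold in each of the three measures.
\begin{enumerate}[(i)]
\item For every fixed $k\ge2$, elimination for $\Sigma_k$ formulas has cost
$2^{n^{O(1)}}$ if and only if $\SAT$ has quasi-polynomial cost.
\item Elimination for formulas $\exists y\,\forall\bz\colon\psi(x,y,\bz)$, where
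$x$ and $y$ are single variables and $\psi$ is quantifier-free, has cost
$2^{O(n)}$ if and only if $\SAT$ has polynomial cost.
\item If $\SAT$ has polynomial cost, then elimination for the full theory has cost
$2^{2^{O(n)}}$. If the latter holds, then $\SAT$ has quasi-polynomial cost.
\item Unless $\SAT$ has cost $2^{v^{o(1)}}$, elimination has neither cost
$2^{2^{o(n)}}$ for $\Sigma_2$ formulas nor cost $2^{2^{2^{o(n)}}}$ for the full
theory.
\end{enumerate}
\end{corollary}
The proof is at the end of \cref{sec-lower}. By~(iv), the exponential time
hypothesis implies that the triply exponential running time of Cooper's procedure
is optimal. By~(iii), any lower bound on $\QE(n)$ beyond $2^{2^{O(n)}}$ implies
$\cNP\not\subseteq\mathsf{NC}^1/\mathsf{poly}$. This explains why arguments based
on large numbers and periods stop one exponential short.

\subparagraph{Unconditional lower bounds}
The procedures of~\cite{Coo72,RL78,Wei90} replace $\exists x\colon\psi$ by a
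disjunction of substitution instances of $\psi$, each conjoined with congruences.
They add a constant to the depth for each quantifier, so their outputs have depth
$O(n)$. We show that even exponentially larger depth does not help.

\begin{theorem}\label{unconditional}
There is an $\varepsilon>0$ such that for all large $n$, there are formulas
$\varphi_n(x)$ and $\varphi'_n(x)$ of size at most $n$ with the following
properties.
\begin{enumerate}[(i)]
\item The formula $\varphi_n$ has the prefix $\exists\forall^*$, and every
equivalent quantifier-free circuit of depth at most $D$, where
$1\le D\le\varepsilon n$, has size at least $2^{2^{\varepsilon n/D}}$.
\item Every quantifier-free circuit of depth at most $2^{\varepsilon n}$ that is
equivalent to $\varphi'_n$ has size at least $2^{2^{2^{\varepsilon n}}}$.
\end{enumerate}
Both bounds hold even if each atom is counted as one symbol.
\end{theorem}
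We prove this in \cref{sec-unconditional}. The range of depths in~(ii) is close to
all that one can currently hope for. Indeed, a formula of size $2^{2^{O(n)}}$ can
be rebalanced to depth $2^{O(n)}$ at polynomial cost~\cite{Spi71}. By
\cref{equivalences}(iii), extending~(ii) to depth $2^{cn}$ for every $c$ would
therefore prove $\cNP\not\subseteq\mathsf{NC}^1/\mathsf{poly}$.

\subparagraph{Prefix classes}
We can also say exactly how far singly exponential elimination extends. A
\emph{prefix class} is the set of prenex formulas whose quantifier prefix matches
a fixed word over $\exists,\forall,\exists^*,\forall^*$, where a star stands for
any number of quantifiers.

\begin{corollary}\label{prefixes}
If no starred letter of the word is preceded, at any distance, by a quantifier of
the opposite kind, then equivalent quantifier-free formulas for the prefix class
are computable in exponential time. Every other prefix class has quantifier-free
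equivalents of exponential size if and only if $\SAT$ has formulas of
quasi-polynomial size.
\end{corollary}
In the first case, the prefix is one block followed by boundedly many quantifiers.
We treat it in \cref{sec-inner}. In the second case, up to dummy quantifiers, the
class is contained in some $\Sigma_k$ and contains the formulas $\Phi_{1,v}$ or
their negations. So \cref{equivalences}(i) and \cref{lower} apply.

\subparagraph{Transferring upper bounds}
Haase et al.\ transfer $\cNP$ algorithms from quantifier-free to existential
formulas~\cite[Cor.~3.7]{HKMMZ24}. \Cref{upper} lets us transfer them to all
formulas without paying for the last exponential. Slightly strengthening their
definition, we call a predicate $\fp$ on sets of integer vectors \emph{admissible}
if $\fp(\emptyset)$ is false and $\fp(S_1\cup S_2)$ is equivalent to
$\fp(S_1)\vee\fp(S_2)$.

\begin{corollary}\label{transfer}
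Let $\fp$ be admissible and decidable in $\cNP$ for quantifier-free formulas. For
$\Sigma_k$ formulas with fixed $k\ge2$, it is decidable in $\Sigma_{k-1}^{\cEXP}$.
For arbitrary formulas, it is decidable in alternating time $2^{2^{O(n)}}$ with
$O(n)$ alternations.
\end{corollary}
To see this, note that each truth assignment to the atoms of $\bb(\by)$ defines a
set of vectors by a conjunction of atoms and negated atoms. The set defined by
$\varphi$ is the union of these sets over the assignments that make
$\QBF_{k-1,v}(\bb)$ true. So we guess an assignment, run the $\cNP$ algorithm on
its conjunction, and evaluate $\QBF_{k-1,v}$ using alternation. All guesses belong
to the first existential phase.

\subparagraph{Ramsey quantifiers, WQOs, and monadic decomposability}
An \emph{infinite clique} of a formula $\varphi(\bx,\by)$ is a sequence of distinct
vectors $\bu_1,\bu_2,\ldots$ with $\varphi(\bu_i,\bu_j)$ for all $i<j$. The Ramsey
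quantifier asserts that one exists. A reflexive and transitive relation is a
\emph{well-quasi-ordering} (WQO) if its complement has no infinite clique. A
formula is \emph{monadically decomposable} if it is equivalent to a Boolean
combination of formulas with one free variable each. The lowest level of each
statement below is due to Haase et al.~\cite[Cor.~3.4--3.6]{HKMMZ24}.

\begin{corollary}\label{applications}
Let $k\ge1$. Deciding whether a $\Sigma_{k+1}$ formula has an infinite clique is
$\Sigma_k^{\cEXP}$-complete. Deciding whether a $\Sigma_k$ formula defines a WQO,
and whether it is monadically decomposable, are $\Pi_k^{\cEXP}$-complete. For
arbitrary formulas, all three problems are decidable in alternating time
$2^{2^{O(n)}}$ with $O(n)$ alternations.
\end{corollary}
\begin{proof}
Having an infinite clique is admissible by Ramsey's theorem, and it is in $\cNP$
for quantifier-free formulas~\cite[Thm.~5.1]{BGLZ24}. Non-emptiness has both
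properties too. So \cref{transfer} applies to these two predicates.

Now let $\varphi$ be a $\Sigma_k$ formula. Failure of reflexivity or transitivity
is expressed by a $\Sigma_{k+1}$ sentence, and $\neg\varphi$ is a $\Sigma_{k+1}$
formula. This gives the upper bound for WQOs. Next, write $s\approx_i t$ if
setting the $i$-th free variable of $\varphi$ to $s$ and to $t$ gives equivalent
formulas. If $\varphi$ is monadically decomposable, then every $\approx_i$ has
finite index. The converse also holds, because $\varphi$ defines a union of
products of equivalence classes and each class is definable. Infinite index means
that $\not\approx_i$ has an infinite clique, and $\not\approx_i$ has a
$\Sigma_{k+1}$ definition of linear size. The same arguments apply to arbitrary
formulas.

For hardness, we proceed as in~\cite{HKMMZ24}. A $\Sigma_{k+1}$ sentence $\chi$ is
true if and only if $\chi\wedge x<y$ has an infinite clique. For a $\Sigma_k$
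formula $\gamma$, the sentence $\forall\bx\colon\gamma(\bx)$ is true if and only if
$\{(\bx,\by)\mid\gamma(\bx)\}$ is a WQO, and also if and only if
$\gamma(\bx)\vee z_1=z_2$ is monadically decomposable.
\end{proof}

\section{Quantifier elimination up to Boolean quantifiers}\label{sec-upper}

This section proves \cref{upper}. Fix a prenex formula
\[ \varphi(\by)=Q_1\bx_1\cdots Q_k\bx_k\colon\psi(\bx_1,\ldots,\bx_k,\by) \]
of size $n$, where $\bx_i$ has $m_i\ge1$ variables and $\by$ has $d\ge1$
variables. Put
\begin{equation}\label{parameters}
\lambda=10n\prod_{i<k}(10m_i),\qquad a=2^\lambda,\qquad T=a\,\Lambda(a).
\end{equation}
We have $\lambda\le(10n)^k$. Since $10m\le10^m$, we also have
$\lambda\le10n\cdot10^n$. Let $\cA$ be the set of atoms
\[
\bc^\top\by\le T\quad(\|\bc\|_1\le a)
\qquad\text{and}\qquad
y_i\equiv r\ (\mathrm{mod}\ q)\quad(1\le i\le d,\ 0\le r<q\le3a^2).
\]
Their total size is $2^{O(d\lambda)}$. We write $\by\sim\by'$ if $\by$ and $\by'$
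satisfy the same atoms of $\cA$. The following proposition contains all the
arithmetic that we need.

\begin{proposition}\label{few-atoms}
\begin{enumerate}[(i)]
\item If $\by\sim\by'$, then $\varphi(\by)$ holds if and only if $\varphi(\by')$
does.
\item For every $\by$ there is $\by^*\sim\by$ with
$\norm{\by^*}\le4d\,a^{2d}\Lambda(3a^2)$.
\item Suppose all entries of $\by,\bx_1,\ldots,\bx_{i-1}$ have absolute value at
most $R$, where $R\ge1$. Then the truth of $Q_i\bx_i\cdots Q_k\bx_k\colon\psi$ does
not change if $\bx_i$ is restricted to any set containing all integer vectors of
$[-TR,TR]^{m_i}$.
\end{enumerate}
\end{proposition}
We first derive \cref{upper} from it.

\subparagraph*{Proof of \cref{upper}}
Here $Q_1=\exists$ and $k\ge2$. By~\cite[Cor.~3.2]{HKMMZ24}, we can compute in time
$2^{n^{O(1)}}$ a quantifier-free formula $\chi$ equivalent to
$Q_k\bx_k\colon\psi$. Let $R_0$ be the least power of two exceeding the bound in
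\cref{few-atoms}(ii), and let $R_i$ be the least power of two exceeding
$TR_{i-1}$. Then $\varphi(\by)$ is equivalent to
\begin{equation}\label{bounded}
\exists\by^*\,\exists\bx_1\forall\bx_2\cdots Q_{k-1}\bx_{k-1}\colon\quad
\chi(\bx_1,\ldots,\bx_{k-1},\by^*)\ \wedge\
\bigwedge_{\alpha\in\cA}\bigl(\alpha(\by^*)\leftrightarrow\alpha(\by)\bigr),
\end{equation}
where the entries of $\by^*$ range over $[-R_0,R_0)$ and those of $\bx_i$ over
$[-R_i,R_i)$. Indeed, by parts~(i) and~(ii), $\varphi(\by)$ holds if and only if
$\varphi(\by^*)$ holds for some $\by^*\sim\by$ in this range. By part~(iii),
applied from the inside out, the bounds on the $\bx_i$ do not affect the truth of
$\varphi(\by^*)$.

Represent each quantified integer in~\eqref{bounded} by its two's complement
notation, which has $2^{O(\lambda)}$ bits. The free variables $\by$ occur only in
the atoms $\alpha(\by)$, which we treat as Boolean inputs $\xi_\alpha$. Everything
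else in the matrix is integer arithmetic on the quantified bits. Hence the matrix
is computed by a Boolean circuit that we can construct in time polynomial in
$2^{d\lambda}$ and $|\chi|$. The prefix has $k-1$ blocks, since $\by^*$ joins
$\bx_1$. Now \cref{tseitin} yields $\bb(\by)$, and the two bounds on $\lambda$ give
the two bounds on the running time. This proves \cref{upper}.

\begin{remark}\label{keep-last}
We may also keep $Q_k\bx_k$ in~\eqref{bounded} and use $\psi$ in place of $\chi$.
This expresses $\varphi(\by)$ as $\QBF_{k,v}(\bb(\by))$, with one more Boolean
block, in time $2^{O(d\lambda)}$.
\end{remark}

\subsection{Few atoms suffice}

\subsubsection{Sections and projections}
We start from the affine solutions of Haase et al., in the form given by the proof
of~\cite[Prop.~4.1]{HKMMZ24}.

\begin{lemma}\label{affine}
Let $A\in\Z^{\ell\times m}$ and $\bm h\in\Z^\ell$, and let $\Delta\ge1$ bound the
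absolute values of the subdeterminants of $A$. If $A\bu\le\bm h$ has an integral
solution, then it has an integral solution $(E\bm h+\be)/\delta$, where
$\delta,E,\be$ are integral, $1\le\delta\le\Delta$, $\norm{\be}\le m\Delta^2$, and
$E$ has at most $m$ non-zero columns, with entries in $[-\Delta,\Delta]$.
\end{lemma}
\begin{proof}
A minimal face of the polyhedron is the solution set of at most $m$ linearly
independent rows, taken as equations. By Cramer's rule, it contains a point
$E\bm h/\delta$ with $E$ and $\delta$ as stated. By the proximity theorem of Cook,
Gerards, Schrijver, and Tardos~\cite{CGST86} (see~\cite[Lem.~4.8]{HKMMZ24}), there
is an integral solution $\bu$ with $\norm{\bu-E\bm h/\delta}\le m\Delta$. Take
$\be=\delta\bu-E\bm h$.
\end{proof}

Applied naively to several blocks, this lemma loses an exponential per block,
because the moduli created by one block enter the determinants of the next. We
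avoid this by working in one residue class at a time and rescaling it.

The \emph{weight} of an inequality $\bc^\top\by\le c_0$, or of an affine form
$\bc^\top\by-c_0$, is $\|\bc\|_1+|c_0|$. Negating an inequality increases its
weight by at most one. For $S\subseteq\Z^p$, $M\ge1$, and an integer vector
$\br\in[0,M)^p$, the \emph{$M$-section of $S$ at $\br$} is
$\{\bu\in\Z^p\mid\br+M\bu\in S\}$. Sections commute with Boolean operations, and
the $ML$-sections of $S$ are the $L$-sections of its $M$-sections. An $M$-section
of a congruence whose modulus divides $M$ is $\emptyset$ or $\Z^p$. An $M$-section
of $\bc^\top\by\le c_0$ is
\begin{equation}\label{section}
\bc^\top\bu\le\lfloor(c_0-\bc^\top\br)/M\rfloor .
\end{equation}
This inequality has the same coefficients and at most twice the weight,
\emph{however large $M$ is}.

\begin{definition}
A set is \emph{$h$-simple} if each of its $\Lambda(h)$-sections is a Boolean
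combination of inequalities of weight at most $h$.
\end{definition}
The complement of an $h$-simple set is $h$-simple. The next lemma handles
projections.

\begin{lemma}\label{projection}
Let $m,M,w,\Delta\ge1$ and $S\subseteq\Z^m\times\Z^p$. Suppose that every
$M$-section of $S$ is a finite union of sets $\{(\bu,\bt)\mid A\bu\le B\bt+\bc\}$ in
which all rows have weight at most $w$ and all subdeterminants of $A$ have absolute
value at most $\Delta$. Let $h\ge4m\Delta^2w^2$ be such that $M\Lambda(\Delta)$
divides $\Lambda(h)$. Then:
\begin{enumerate}[(i)]
\item The set $S'=\{\by\mid\exists\bx\colon(\bx,\by)\in S\}$ is $h$-simple.
\item For every $\by\in S'$, we have $(\bm g(\by)/\delta,\by)\in S$ for some integer
$\delta\in[1,h]$ and some vector $\bm g$ of integral affine forms of weight at most
$hM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a system $A\bu\le B\bt+\bc$ from the $M$-section of $S$ at $(\br,\bs)$. For
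$\delta,E,\be$ within the bounds of \cref{affine}, put
$\bm f(\bt)=E(B\bt+\bc)+\be$. Each entry of $\bm f$ is an affine form of weight at
most $m\Delta w+m\Delta^2\le2m\Delta^2w$. By \cref{affine}, the system has an
integral solution $\bu$ if and only if
\begin{equation}\label{projected}
\bigvee_{\delta,E,\be}\Bigl(\bm f(\bt)\equiv\bm0\ (\mathrm{mod}\ \delta)\ \wedge\
A\bm f(\bt)\le\delta(B\bt+\bc)\Bigr).
\end{equation}
The inequalities in~\eqref{projected} have weight at most $2m\Delta^2w^2\le h/2$.
The $M$-section of $S'$ at $\bs$ is the union of the sets~\eqref{projected} over all
$\br$ and all systems. Now $L=\Lambda(h)/M$ is a multiple of every $\delta$. Passing
to $L$-sections therefore removes the congruences and at most doubles the weights.
This proves~(i).

For~(ii), write $\by=\bs+M\bt$ with $\bs\in[0,M)^p$. By the above, there is a
witness $\bx=\br+M\bm f(\bt)/\delta$. If the $i$-th entry of $\bm f$ is
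$\bm q^\top\bt+q_0$, then
\[ \delta x_i=\bm q^\top\by+(\delta r_i-\bm q^\top\bs+Mq_0). \]
This is an affine form in $\by$ of weight at most
$M(\delta+\|\bm q\|_1+|q_0|)\le hM$.
\end{proof}

\subsubsection{Proof of \cref{few-atoms}}
Put $a_k=2^{10n}$ and $a_i=a_{i+1}^{10m_i}$ for $i<k$, so that $a_1=a$. We show by
downward induction that $Q_i\bx_i\cdots Q_k\bx_k\colon\psi$ defines an $a_i$-simple
set. By complementing, we may assume in each step that $Q_i=\exists$.

For $i=k$, let $M\le2^n$ be the product of the moduli in $\psi$. Every $M$-section of
the set defined by $\psi$ is a finite union of systems with one row for each
inequality of $\psi$, namely a section of that inequality or of its negation. An
inequality with $t$ symbols has weight less than $2^t$. Hence all rows have weight
at most $w=2^{n+1}$. Since sections preserve coefficients, all subdeterminants are
bounded by $\Delta=2^n$. We have $4m_k\Delta^2w^2\le2^{10n}$, and
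$M\Lambda(\Delta)$ divides $\Lambda(2^{2n})$ by~\eqref{lcm}. So \cref{projection}
applies with $h=a_k$.

For $i<k$, we project a $g$-simple set, where $g=a_{i+1}\ge2$, along $m=m_i$
variables. Bring its sections into disjunctive normal form, and take
$M=\Lambda(g)$, $w=g^2$, and $\Delta=g^{2m}$. Since $4m\le g^{m+1}$, we have
$4m\Delta^2w^2\le g^{5m+5}\le g^{10m}$. By~\eqref{lcm}, $M\Lambda(\Delta)$ divides
$\Lambda(g^{2m+1})$. So \cref{projection} applies with $h=a_i$, which completes the
induction.

In every step we had $hM\le a\Lambda(a)=T$. Thus \cref{projection}(ii) provides
witnesses, or counterexamples if $Q_i=\forall$, with entries of absolute value at
most $TR$. This proves part~(iii).

For part~(i), let $\by\sim\by'$ and $P=\Lambda(3a^2)$. The congruences in $\cA$ give
$\by\equiv\by'\pmod P$. By~\eqref{lcm}, $P$ is a multiple of
$\Lambda(a)\Lambda(3a)$, so $P\ge3T$. In particular, $\by=\br+\Lambda(a)\bu$ and
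$\by'=\br+\Lambda(a)\bu'$ with the same $\br\in[0,\Lambda(a))^d$. Since $\varphi$
defines an $a$-simple set, it suffices to show that $\bu$ and $\bu'$ agree on every
inequality $\bc^\top\bu\le c_0$ of weight at most $a$. In terms of $\by$, this
inequality reads
\[ \bc^\top\by\le\Lambda(a)c_0+\bc^\top\br, \]
and its right-hand side lies in $[-T,T]$. Since $\cA$ contains the atoms
$\pm\bc^\top\by\le T$, the numbers $\bc^\top\by$ and $\bc^\top\by'$ are both above
$T$, both below $-T$, or both in $[-T,T]$. In the last case they are equal, being
congruent modulo $P>2T$. So they agree on the inequality in all three cases.

For part~(ii), write $\by=\bs+P\bt$ with $\bs\in[0,P)^d$. Take each inequality of
$\cA$ or its negation, whichever $\by$ satisfies, and pass to the $P$-section at
$\bs$. By~\eqref{section}, we obtain a system whose coefficient vectors have
$1$-norm at most $a$ and whose right-hand sides have absolute value at most $a+2$.
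It has the solution $\bt$. By \cref{affine} with $\Delta=a^d$, it has an integral
solution $\bt^*$ with $\norm{\bt^*}\le da^d(a+2)+da^{2d}\le3da^{2d}$. Then
$\by^*=\bs+P\bt^*$ is as required. This proves \cref{few-atoms}.

\subsection{One block followed by boundedly many quantifiers}\label{sec-inner}

We now prove the first statement of \cref{prefixes}. By negating, we may assume that
the outer block is existential.

We eliminate the inner variables one at a time, following Cooper~\cite{Coo72}.
Consider $\exists x\colon\chi(x,\by)$, where $\chi$ is quantifier-free and $M$ is a
common multiple of its moduli. By adding a tautology, we may assume that $x$ occurs
in an inequality. Each inequality $\gamma x+\bc^\top\by\le c_0$ with $\gamma\ne0$ has
the breakpoint $(c_0-\bc^\top\by)/\gamma$. A witness at distance more than $M$ from
all breakpoints can be moved by $M$ towards the nearest one without changing any
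atom. So it suffices to try the values $x=(c_0-\bc^\top\by+e)/\gamma$ with
$|e|\le|\gamma|M$, subject to being integral. We substitute these and clear
denominators.

Suppose the inequalities of $\chi$ have $t$ distinct coefficient vectors. Then those
of the new formula have at most $t^2$, and all new moduli divide
$M\prod|\gamma|$, where the product has at most $t$ factors. Hence, after a constant
number of steps, $t$ is still polynomial in $n$, and both $M$ and all constants have
polynomially many bits. Each step takes exponential time.

It remains to treat the outer block $\exists\bx\colon\chi(\bx,\by)$, with $m$
variables. \Cref{projection} applies with the current $M$, some
$w=2^{n^{O(1)}}$, $\Delta=w^m$, and $h=4m\Delta^2w^2M$. By its part~(ii), the formula
is equivalent to
\[ \bigvee_{\delta,\bm g}\bigl(\bm g(\by)\equiv\bm0\ (\mathrm{mod}\ \delta)\ \wedge\
\chi(\bm g(\by)/\delta,\by)\bigr). \]
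Each pair $(\delta,\bm g)$ is described by polynomially many bits, so we can write
down this disjunction, with denominators cleared, in exponential time.

\section{Matching lower bounds}\label{sec-lower}

This section proves \cref{lower} and then \cref{equivalences}. We use that for
$N\ge16$ there are at least $N/\log N$ primes up to $N$~\cite{Nai82}. Let
$R\ge\max(v^2,j+1,16)$ be a power of two, to be specified later, and put $K=R^{16}$.

\subparagraph{Encoding assignments and patterns}
There are at least $\sqrt R\ge v$ primes below $R$. Let $q_1,\ldots,q_v$ be the first
$v$ of them. An integer $y_i$ represents the assignment to $\bz_i$ in which
$z_{i,t}=1$ if and only if $q_t$ divides $y_i$. Every assignment is represented by
some integer.

We describe a condition $z_{i,t}=\sigma$ by the three base-$R$ digits
$i,q_t,\sigma$. In this way, we identify each pattern with a nine-digit number
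$\tau$, where $0<\tau<K$. The interval $[K,K^2)$ contains at least
$K^2/(2\log K)-K\ge K$ primes. So we can assign distinct primes
$p_\tau\in[K,K^2)$ to the patterns.

\subparagraph{Encoding the input}
Let $W$ be any positive multiple of $\Lambda(K^2)$. Write $W=W_0\prod_\tau W_\tau$,
where $W_\tau$ is a power of $p_\tau$ and no $p_\tau$ divides $W_0$. We say that an
integer $x$ \emph{encodes $\bb$ modulo $W$} if
\begin{equation}\label{encoding}
x\equiv0\pmod{W_0}\qquad\text{and}\qquad
x\equiv b_\tau\cdot\tau\pmod{W_\tau}\quad\text{for all patterns $\tau$.}
\end{equation}
By the Chinese remainder theorem, every $\bb$ has arbitrarily large encodings. The
point of this encoding is that it can be read by an existential formula, without
testing primality and without knowing the primes $p_\tau$.

\begin{lemma}\label{read}
Suppose $x$ encodes $\bb$ modulo $W$, and let $0<c<K$. Then $x-c$ has a divisor in
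$[K,K^2)$ if and only if $c$ is a pattern selected by $\bb$.
\end{lemma}
\begin{proof}
If $c$ is a selected pattern, then $p_c$ divides $x-c$. Conversely, let
$p\in[K,K^2)$ divide $x-c$. Note that $p$ divides $W$. If no $p_\tau$ divides $p$,
then $p$ divides $W_0$, hence $x$, hence $c$. This is impossible, as $0<c<p$. So some
$p_\tau$ divides $p$, and therefore $c\equiv b_\tau\tau\pmod{p_\tau}$. Both sides lie
in $[0,K)$, so they are equal. As $c>0$, we get $b_\tau=1$ and $c=\tau$.
\end{proof}

\subparagraph{The formulas}
Let $\Theta(x,y_1,\ldots,y_j)$ state that there are integers $c,p,w$ and
$\iota_h,\rho_h,\sigma_h,u_h,f_h,r_h$, for $h=1,2,3$, such that
\begin{enumerate}[(a)]
\item the numbers $\iota_1,\rho_1,\sigma_1,\ldots,\iota_3,\rho_3,\sigma_3$ lie in
$[0,R)$, and $c$ is the number with these base-$R$ digits;
\item $K\le p<K^2$ and $x-c=p\cdot w$;
\item $1\le\iota_h\le j$ and $u_h=y_{\iota_h}$, for each $h$;
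\item $u_h=\rho_h\cdot f_h+r_h$ and $0\le r_h<\rho_h$, and either
$\sigma_h=1\wedge r_h=0$ or $\sigma_h=0\wedge r_h>0$, for each $h$.
\end{enumerate}
Suppose $x$ encodes $\bb$. Conditions~(a) and~(c) force $0<c<K$. By \cref{read},
(b)~can then be met exactly if $c$ is a selected pattern. In that case, (c)~and~(d)
say that the assignment represented by $y_1,\ldots,y_j$ satisfies this pattern. Thus
$\Theta$ expresses $G_{\bb}$. Let $\Phi(x)$ be
$\exists y_1\forall y_2\cdots\exists y_j\colon\neg\Theta$ for odd $j$, and
$\exists y_1\forall y_2\cdots\forall y_j\colon\Theta$ for even $j$. Then, for every
choice of $W$,
\begin{equation}\label{correct}
\Phi(x)\iff\QBF_{j,v}(\bb)\qquad\text{whenever $x$ encodes $\bb$ modulo $W$.}
\end{equation}

We now write $\Theta$ in Presburger arithmetic. Condition~(c) has an existential
definition of size $O(j)$: introduce $g_1=\iota_h$ and $g_{i+1}=g_i-1$, and require
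$\bigvee_{i\le j}(g_i=1\wedge u_h=y_i)$. The other conditions need a constant number
of products whose first factor lies in $[0,K^2)$. There are two standard ways to
define these.

For $\Phi_{j,v}$, take $R$ as small as possible. The relation
$0\le u<2^\ell\wedge z=u\cdot y$ has an existential definition of size $O(\ell)$:
start from the pair $(0,0)$, replace $\ell$ times the current pair $(u',z')$ by
$(2u',2z')$ or $(2u'+1,2z'+y)$, and end in $(u,z)$. With $\ell=2\log K$, the formula
$\Theta$ is existential and has size $O(j+\log v)$. So $\Phi$ is a $\Sigma_{j+1}$
formula of the required shape and size.

For $\Phi'_{j,v}$, take the least admissible $R$ of the form $2^{2^s}$, which is still
polynomial in $j$ and $v$. Fischer and Rabin~\cite{FR74} give formulas
$\mu_s(u,y,z)$ of size $O(s)$ that express $0\le u<2^{2^s}\wedge z=u\cdot y$. We recall
their construction. The numbers in $[0,N^2)$ are exactly those of the form
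$u_1u_2+u_3+u_4$ with all $u_i\in[0,N)$. So $\mu_{s+1}$ is definable from five
instances of $\mu_s$, and a universal quantifier over their arguments merges these
into one. Now $R$ is the unique number with $\mu_s(R-1,0,0)\wedge\neg\mu_s(R,0,0)$,
and $K$ and $K^2$ are defined in the same way by $\mu_{s+4}$ and $\mu_{s+5}$. We use
$\mu_{s+5}$ for all products, including the multiplications by $R$ in~(a). The total
size is $O(j+s)=O(j+\log\log v)$.

\subparagraph{Replacing the atoms}
Let $\psi(x)$ be a quantifier-free formula or circuit equivalent to $\Phi(x)$. Choose
$W$ to be a multiple of $\Lambda(K^2)$ and of all moduli in $\psi$. Every inequality of
$\psi$ has a constant truth value for all sufficiently large $x$, and we replace it by
that value. For each $\bb$, choose an encoding $x_{\bb}$ modulo $W$ that is
sufficiently large in this sense.

Now consider a congruence $\gamma x\equiv\beta\pmod q$ of $\psi$. Write
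$q=q'\prod_\tau p_\tau^{e_\tau}$, where no $p_\tau$ divides $q'$. By~\eqref{encoding},
it holds at $x_{\bb}$ if and only if
\[
\beta\equiv0\pmod{q'}\qquad\text{and}\qquad
\gamma\,b_\tau\tau\equiv\beta\pmod{p_\tau^{e_\tau}}\quad
\text{for all $\tau$ with $e_\tau>0$.}
\]
The first condition does not depend on $\bb$, and each of the others depends on a
single bit. So the congruence becomes a constant or a conjunction of at most $\log q$
literals. After these replacements, $\psi$ computes $\bb\mapsto\psi(x_{\bb})$, which is
$\QBF_{j,v}$ by~\eqref{correct}. Since $K$ is polynomial in $j$ and $v$, the primes
$p_\tau$ and the replacements can be computed in polynomial time. This proves
\cref{lower}.

\begin{remark}
For $W=\Lambda(K^2)$, an encoding of $\bb$ is computable in time polynomial in $j$ and
$v$. By~\eqref{correct}, the conditional lower bounds for circuit size and time in
\cref{equivalences} therefore hold for every output language that can be evaluated in
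polynomial time. For example, they persist if terms may contain integer division,
remainders, and case distinctions.
\end{remark}

\subparagraph*{Proof of \cref{equivalences}}
In each measure, \cref{lower} bounds the cost of $\SAT$ on $v$ variables by a
polynomial in $v$ and the cost of elimination for $\Phi_{1,v}$, and likewise for
$\Phi'_{1,v}$. The first formula has the shape required in~(ii) and size $O(\log v)$.
The second has size $O(\log\log v)$. This gives~(iv), the ``only if'' directions of~(i)
and~(ii), and the second statement of~(iii).

For the remaining claims, suppose that $\SAT$ has cost at most $f(v)$, where $f$ is a
polynomial or a quasi-polynomial. Let $C(\bm\xi,\bz)$ be a Boolean formula or circuit of
size $s$. By \cref{tseitin} with $j=1$, the function $\exists\bz\colon C$ has a formula
or circuit, respectively, of size polynomial in $s$ and $f(O(s))$. By negation, so does
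$\forall\bz\colon C$. In the time measure, we can construct such a circuit within the
same bound by unrolling the algorithm for $\SAT$.

Apply this $j$ times, starting from the matrix of $\QBF_{j,v}$, which is a formula of
size $O((jv)^3)$ in $\bb,\bz_1,\ldots,\bz_j$. If $f$ is quasi-polynomial and $j$ is
fixed, the total cost is quasi-polynomial in $v$. \Cref{upper} with $v=2^{n^{O(1)}}$
then gives~(i). If $f$ is polynomial, the total cost is $(jv)^{2^{O(j)}}$. For
$j=O(n)$ and $v=2^{2^{O(n)}}$ this is $2^{2^{O(n)}}$, which gives~(iii). Finally,
in~(ii) we have $k=2$ and $m_1=d=1$, so $\lambda=100n$ by~\eqref{parameters}.
\Cref{keep-last} expresses the formula through $\QBF_{2,v}$ with $v=2^{O(n)}$, and the
total cost is $2^{O(n)}$.

\section{A triply exponential lower bound for quantifier elimination}
\label{sec-unconditional}

It remains to prove \cref{unconditional}. The replacement in \cref{lower} adds only one
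to the depth, so we can apply H{\aa}stad's lower bound for parity.

\begin{theorem}[H{\aa}stad~\cite{Has86}]\label{hastad}
There are constants $\gamma,N_0>0$ such that for all $D\ge1$ and $N\ge N_0^{D+1}$,
every Boolean circuit of depth at most $D+1$ that computes the parity of $N$ bits has
at least $2^{\gamma N^{1/D}}$ gates.
\end{theorem}

\begin{lemma}\label{parity}
Let $v=N+1\ge4$, $D\ge1$, and $N\ge N_0^{D+1}$. Every quantifier-free circuit of depth
at most $D$ that is equivalent to $\Phi_{1,v}$ or to $\Phi'_{1,v}$ has at least
$2^{\gamma N^{1/D}}$ gates and atoms in total.
\end{lemma}
\begin{proof}
By \cref{lower}, replacing each atom by one gate over literals gives a circuit of depth
at most $D+1$ for $\QBF_{1,v}$. Bits $\xi_1,\ldots,\xi_N$ have odd parity if and only if
the constraints $z_1=0$, $z_v=1$, and $z_{t+1}=z_t\oplus\xi_t$ for $1\le t\le N$ are
satisfiable. To express these constraints, select the patterns $z_1=1$ and $z_v=0$, and
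select $z_t=\sigma\wedge z_{t+1}=\sigma'$ exactly when $\xi_t\ne\sigma\oplus\sigma'$.
This substitutes a constant or a literal for every input of $\QBF_{1,v}$. The resulting
circuit computes parity, so \cref{hastad} applies.
\end{proof}

Fix $\eta>0$ so small that for large $n$ and $t=\lceil\eta n\rceil$, the formulas
$\varphi_n=\Phi_{1,2^t+1}$ and $\varphi'_n=\Phi'_{1,2^{2^t}+1}$ have size at most $n$.
Choose $0<\varepsilon\le\eta/3$ so small that $2^{\eta/(2\varepsilon)}\ge N_0$ and
$\gamma\,2^{(\eta-\varepsilon)/\varepsilon}\ge1$.

For part~(i), let $N=2^t$ and $1\le D\le\varepsilon n$. Then
$N^{1/(D+1)}\ge2^{\eta/(2\varepsilon)}\ge N_0$, so \cref{parity} applies. Moreover,
$\gamma N^{1/D}\ge\gamma\,2^{\eta n/D}\ge2^{\varepsilon n/D}$. This gives the bound
$2^{2^{\varepsilon n/D}}$.

For part~(ii), let $N=2^{2^t}$ and $D=\lfloor2^{\varepsilon n}\rfloor$. For large $n$ we
have $N\ge N_0^{D+1}$ and
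$\gamma N^{1/D}\ge\gamma\,2^{2^{2\varepsilon n}}\ge2^{2^{\varepsilon n}}$. By
\cref{parity}, every quantifier-free equivalent of $\varphi'_n$ of depth at most
$2^{\varepsilon n}$ has size at least $2^{2^{2^{\varepsilon n}}}$. This proves
\cref{unconditional}.

\end{document}
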